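# A max-flow min-cut theorem for Kuramoto synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Kuramoto network can phase-lock only if every cut can carry the frequency imbalance across it. We prove a converse. After each edge capacity is multiplied by an explicit function of the edge's leverage (weight times effective resistance), the cut condition is sufficient for a stable locked state, on every weighted graph. This function is optimal at every value of the leverage, and it is positive exactly above 1/2. If all leverages are at least a fixed λ > 1/2, a max-flow computation therefore gives the critical coupling up to a constant factor. If they merely exceed 1/2, approximating it within n^(1−ε) is NP-hard, while a factor n−1 is always achievable. The cut condition is also sufficient up to an absolute constant on all graphs of maximum degree three and on all subgraphs of the square lattice. For the two-dimensional lattice with Gaussian frequencies, the threshold for a stable locked state is Θ((log N)^(3/4)).

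## 1. Introduction

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ nodes and weights $a_e>0$. The Kuramoto model with coupling $K>0$ is

$$\dot\theta_i=\omega_i-K\sum_j a_{ij}\sin(\theta_i-\theta_j).$$

We work in a rotating frame, so $\sum_i\omega_i=0$, and we assume $\omega\neq0$. The equilibria are the phase-locked states. They are also the solutions of the lossless power flow equations.

Orient the edges, and write $(d\theta)_e=\theta_u-\theta_v$ for $e=(u,v)$. Thus $d=B^{\mathsf T}$, where $B$ is the incidence matrix. The *angle* of $e$ is the distance from $(d\theta)_e$ to $2\pi\mathbb Z$. The model is the gradient flow of

$$U(\theta)=K\sum_e a_e\big(1-\cos(d\theta)_e\big)-\omega\cdot\theta .$$

A *stable state* is a local minimum of $U$. Since $U$ is analytic, these are exactly the Lyapunov stable equilibria [1]. An equilibrium with all angles below $\pi/2$ is exponentially stable modulo rotation. By Sard's theorem, for fixed $K$ and almost every $\omega$, so is every stable state.

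Write $\omega(S)=\sum_{i\in S}\omega_i$, and let $a(\partial S)$ be the total weight of the edges leaving $S$. Every stable state satisfies

$$\omega(S)=K\sum_{i\in S,\,j\notin S}a_{ij}\sin(\theta_i-\theta_j)\qquad(S\subset V),\tag{1}$$

$$\sum_e a_e\cos\big((d\theta)_e\big)\,(dx)_e^2\ge0\qquad(x\in\mathbb R^V).\tag{2}$$

We do not assume that existence is monotone in $K$, so we define two critical couplings:

$$K_-=\inf\{K:\text{a stable state exists}\},\qquad K_+=\sup\{K:\text{none exists}\}.$$

By (1),

$$\rho:=\max_{\emptyset\ne S\subsetneq V}\frac{|\omega(S)|}{a(\partial S)}\ \le\ K_-\ \le\ K_+ .$$

### Previous results

The necessary cut condition $K\ge\rho$ appears in [2, 6, 12]. It is exact on trees. On graphs with cycles, a feasible flow need not come from any choice of phases [12].

Dörfler, Chertkov and Bullo [6] proposed the test $\|B^{\mathsf T}L^\dagger\omega\|_\infty<K$, where $L$ is the weighted Laplacian. It is accurate in simulations but not valid in general. Jafarpour and Bullo [9] proved a rigorous version, $\|B^{\mathsf T}L^\dagger\omega\|_\infty<K\,g(\|\mathcal P\|_\infty)$. Here $\mathcal P=B^{\mathsf T}L^\dagger B\operatorname{diag}(a)$ is their cutset projection, and $g$ decreases to zero. They described the gap between necessary and sufficient conditions as "in general huge", and the search for accurate and provably correct conditions as "far from resolved".

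For angles below $\pi/2$ and *prescribed* winding numbers around the cycles, existence can be decided by convex optimization or by a contraction [7, 8, 10]. There can be exponentially many winding vectors. The recent certificates of Neupane and Cui [13] and of Bačić et al. [3] are very accurate on test grids, and they concern winding zero.

On the negative side, Bienstock and Verma [4] proved that lossless power flow feasibility with angle limits is strongly NP-hard. Taylor [16] proved that detecting a nonzero stable fixed point is NP-hard. Neither proves a polynomial gap for the critical coupling.

To my knowledge, no earlier test was proved accurate within a size-independent factor on cubic graphs or planar lattices. The best possible accuracy on general graphs was also unknown.

### New results

For an edge $e$, let

$$\tau_e=\min\Big\{\frac1{a_e}\sum_{g\ne e}a_g(d\phi)_g^2:\ (d\phi)_e=1\Big\}.\tag{3}$$

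This is the effective conductance of $G-e$ between the ends of $e$, divided by $a_e$. The *leverage* of $e$ is

$$\ell_e=\frac1{1+\tau_e}=a_eR_{\rm eff}(e)=\mathcal P_{ee}.$$

So we use only the diagonal of the cutset projection. For $\gamma\in(0,\pi]$ and $\tau\ge0$, define

$$c_\gamma(\tau)=\frac1{2\pi}\Big[\max_{|x|\le y\le\gamma}\Big(t\sin y+\cos x-\cos y-\frac\tau2t^2\Big)\Big]_+,\qquad t=2\pi+x-y,\tag{4}$$

and put $c=c_\pi$.

**Theorem 1 (sufficient cut condition).** Let $\gamma\in(0,\pi]$. Suppose that

$$|\omega(S)|<K\sum_{e\in\partial S}a_e\,c_\gamma(\tau_e)\qquad\text{for all }\emptyset\ne S\subsetneq V.$$

Then there is a stable state in which every edge with $c_\gamma(\tau_e)>0$ has angle less than $\gamma$.

The hypothesis can be checked by computing effective resistances and solving a max-flow problem.

The function $c_\gamma$ is nonincreasing. Taking $x=y$ and $x=-y$ in (4) gives, for $0\le y\le\gamma$,

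$$c_\gamma(\tau)\ge\sin y-\pi\tau,\qquad c_\gamma(\tau)\ge\frac{\pi-y}{\pi}\big(\sin y-\tau(\pi-y)\big).$$

The first bound recovers the exact threshold on trees. The second gives $c(\tau)>0$ for $\tau<1$. For $\tau\ge1$ we have $c(\tau)=0$, because $\cos(y+t)-\cos y+t\sin y\le t^2/2$. Some rounded values are:

| leverage | ≤ 1/2 | 0.6 | 2/3 | 0.75 | 0.9 | 1 |
|---|---|---|---|---|---|---|
| $c$ | 0 | 0.086 | 0.201 | 0.377 | 0.734 | 1 |
| $c_{\pi/2}$ | 0 | 0 | 0.128 | 0.340 | 0.729 | 1 |

**Theorem 2 (optimality).** Let $\gamma\in(0,\pi]$, $\tau>0$ and $c'>c_\gamma(\tau)$. There is a series-parallel network with all $\tau_e<\tau$ and $\rho<c'$ which, at $K=1$, has no stable state with all angles at most $\gamma$.

Theorems 1 and 2 determine the worst-case gap exactly. For $0<\lambda<1$,

$$\sup\Big\{\frac{K_+}{\rho}:\ \text{all }\ell_e\ge\lambda\Big\}=\frac1{c(1/\lambda-1)},$$

and this is finite if and only if $\lambda>1/2$. The next theorem shows that every efficient test loses its accuracy at the same point, unless P = NP.

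**Theorem 3 (general networks).**

(a) Every network satisfies $K_+\le(n-1)\rho$.

(b) There are arbitrarily large networks with all $\ell_e>1/2$ and $K_-\ge n\rho/700$.

(c) For each $\varepsilon\in(0,1)$, it is NP-hard to approximate either $K_-$ or $K_+$ within a factor $n^{1-\varepsilon}$. This holds even when all $\ell_e>1/2$ and all weights and frequencies are polynomially bounded integers.

**Theorem 4 (sparse graphs).** Suppose all weights equal 1.

(a) If $G$ is a subgraph of the honeycomb lattice, then $K_+\le5\rho$. For $K>8\rho$ there is a stable state with all angles below $\pi/2$.

(b) If $G$ has maximum degree at most three, then $K_+\le132\rho$.

(c) If $G$ is a subgraph of $\mathbb Z^2$, then $K_+\le2000\rho$.

These constants are not optimized. Part (c) needs an extra argument, because the edges of $\mathbb Z^2$ have leverage exactly $1/2$.

**Corollary 5 (random lattice).** Let $G$ be the grid on $\{-N,\dots,N\}^2$ with unit weights. Give it independent standard Gaussian frequencies, centered by their empirical mean. For an absolute constant $C$, with probability tending to one,

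$$C^{-1}(\log N)^{3/4}\le K_-\le K_+\le C(\log N)^{3/4}.$$

Locking on random lattices was studied by Strogatz and Mirollo [15]. In two dimensions, Lee et al. [11] noted a lower bound of order $\sqrt{\log N}$. They predicted a threshold of order $\log N$ from the linearized model and simulations. Corollary 5 shows that stable locked states exist at asymptotically smaller coupling.

**Comparison with winding zero.** Join nodes $u,v$ by a path of two unit edges and by a path of $N\ge2$ edges of weight $N$. Let $\omega=\mathbf 1_u-\mathbf 1_v$. Then all $\tau_e\le1/2$ and $\rho=1/(N+1)$. Theorem 1 gives a state with all angles below $\pi/2$ once $K>8/(N+1)$. If such a state has winding zero, then $|\theta_u-\theta_v|\le\pi$, so it carries at most $K(1+\pi)$ from $u$ to $v$. This requires $K\ge1/(1+\pi)$. Hence every test restricted to winding zero, including those of [3, 9, 13], loses a factor of order $n$ here.

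**Scope.** Our states may carry loop flows, and we make no claim about their basins of attraction. Theorem 1 gives nothing when some cut consists of edges of leverage at most $1/2$, as in dense graphs. There the earlier tests remain useful.

## 2. Proof of Theorem 1

The potential $U$ is unbounded below. We replace it by an energy that has a global minimum over all phases *and all winding numbers*. We then show that an edge with a large angle could lower this energy by slipping through a full turn.

Let $f\in\mathbb R^E$ be a normalized flow carrying $\omega$, meaning that

$$\omega\cdot\theta=K\sum_e a_ef_e(d\theta)_e\qquad\text{for all }\theta.\tag{5}$$

Suppose some edges are declared *active*, each with a cutoff $y_e\in(0,\pi]$, and that $f_e=0$ on the other edges.

For an active edge, let $W_e$ be the even $C^1$ function with $W_e(\delta)=1-\cos\delta$ for $|\delta|\le y_e$ and $W_e''=1/2$ for $|\delta|>y_e$. For an inactive edge, let $W_e=1-\cos$. In both cases $W_e'$ is Lipschitz and $W_e''\le1$ almost everywhere. Define

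$$F(\theta,k)=\sum_e a_e\big(W_e(\delta_e)-f_e\delta_e\big),\qquad \delta=d\theta+2\pi k,\quad k\in\mathbb Z^E .$$

To minimize $F$ we may assume that $\theta\in[0,2\pi]^V$ and that $k_e=0$ on inactive edges. Every summand is bounded below, and the active summands tend to infinity with $|\delta_e|$. So $F$ has a global minimizer $(\theta,k)$, which we fix.

**Lemma 6.**

(i) If $|\delta_e|<y_e$ for every active edge, then $\theta$ is a stable state.

(ii) Let $e$ be active with $\delta_e\ge y:=y_e$. Take $|x|\le y$, put $t=2\pi+x-y$, and define

$$\Psi(z)=tW_e'(z)+W_e(z)-W_e(z+t-2\pi).$$

Let $\psi=d\phi$ satisfy $\psi_e=1$. Let $\kappa_g$ be an upper bound for $W_g''$ between $\delta_g$ and $\delta_g+t\psi_g$. Then

$$2\pi f_e\ \ge\ \Psi(\delta_e)-\frac{t^2}{2a_e}\sum_{g\ne e}a_g\kappa_g\psi_g^2.\tag{6}$$

(iii) $\Psi$ is nondecreasing on $[y,\infty)$, and $\Psi(y)=t\sin y+\cos x-\cos y$.

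*Proof.* (i) By (5), $KF(\cdot,k)-U$ is constant near $\theta$.

(ii) Stationarity in the direction $\phi$ gives

$$\sum_{g\ne e}a_g\big(W_g'(\delta_g)-f_g\big)\psi_g=-a_e\big(W_e'(\delta_e)-f_e\big).$$

Compare the minimizer with $(\theta+t\phi,\ k-\mathbf 1_e)$. This replaces $\delta_e$ by $\delta_e+t-2\pi$, and every other $\delta_g$ by $\delta_g+t\psi_g$. Apply Taylor's inequality on the edges $g\ne e$ and use the last identity. Minimality gives

$$0\le a_e\big[W_e(\delta_e+t-2\pi)-W_e(\delta_e)-(t-2\pi)f_e\big]-ta_e\big(W_e'(\delta_e)-f_e\big)+\frac{t^2}2\sum_{g\ne e}a_g\kappa_g\psi_g^2 .$$

This rearranges to (6).

(iii) The value at $y$ follows from $y+t-2\pi=x$. For $z>y$, put $z'=z+t-2\pi\ge-y$. Then

$$\Psi'(z)=\frac t2+W_e'(z)-W_e'(z')=\sin y+\frac{z'+2\pi-y}{2}-W_e'(z').\tag{7}$$

If $z'\le0$, this is nonnegative because $W_e'(z')\le0$. If $0<z'\le y$, it is at least $\pi/2-1$. If $z'>y$, it equals $\pi$. ∎

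Negating $\theta$, $k$ and $f$ preserves $F$. So the case $\delta_e\le-y_e$ gives the corresponding bound for $-f_e$.

*Proof of Theorem 1.* Put $c_e=c_\gamma(\tau_e)$, and call $e$ active if $c_e>0$. The finitely many cut inequalities are strict. Hence the max-flow min-cut theorem, applied with slightly smaller capacities, gives $f$ satisfying (5) with $|f_e|<c_e$ on active edges and $f_e=0$ on the others.

For each active edge choose a maximizer $(x_e,y_e)$ in (4), and use $y_e$ as its cutoff. Note that $c_e>0$ forces $y_e>0$.

Suppose an active edge has $|\delta_e|\ge y_e$. Apply Lemma 6 with $x=x_e$, with $\phi$ the minimizer in (3), and with all $\kappa_g=1$. We get

$$2\pi|f_e|\ \ge\ t\sin y_e+\cos x_e-\cos y_e-\frac{\tau_e}2t^2=2\pi c_e,$$

a contradiction. So $|\delta_e|<y_e\le\gamma$ on all active edges, and Lemma 6(i) applies. ∎

## 3. Proof of Theorem 2

The extremal network realizes Prandtl's model of dry friction [14], in which many springs with evenly spread offsets are dragged over a sinusoidal potential. The constant $c(\tau)$ is the mean friction force in that model.

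Fix $b$ with $c_\gamma(\tau)<b<c'$. Join two terminals $u,v$ by $q\ge2$ branches. Branch $j\in\{1,\dots,q\}$ is a unit edge $(u,w_j)$, followed by a path from $w_j$ to $v$ of $N$ edges of weight $N\tau$. Set

$$\omega_u=qb,\qquad \omega_{w_j}=-2\pi\tau j/q.$$

Let $\omega$ vanish inside the paths, and let $\omega_v$ make the sum zero.

The flow sending $b$ along each unit edge and $b-2\pi\tau j/q$ along path $j$ carries $\omega$. So $\rho\le b$ for large $N$.

A unit edge has $\tau_e<\tau$, since the rest of the network is its own path, of conductance $\tau$, in series with the other branches. A path edge forms a two-edge cut with the unit edge of its branch. So it has $\tau_e\le1/(N\tau)$, which is less than $\tau$ for large $N$.

Fix $q$. Suppose that for arbitrarily large $N$ there is a stable state at $K=1$ with all angles at most $\gamma$. Testing (2) with the minimizer in (3) gives $\cos(d\theta)_e\ge-\tau_e$ on every edge. So the signed angle $\delta_j$ of $(u,w_j)$ lies in $[-\beta,\beta]$, where

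$$\beta=\min\{\gamma,\ \arccos(-\min(\tau,1))\}.$$

On each edge of path $j$, the sine equals $(\sin\delta_j-2\pi\tau j/q)/(N\tau)$ and the cosine is at least $-1/(N\tau)$. Hence the signed angle equals this sine up to $O(N^{-3})$. With $h(z)=z+\tau^{-1}\sin z$, we obtain

$$\theta_u-\theta_v\equiv h(\delta_j)-2\pi j/q+O(N^{-2})\pmod{2\pi}.$$

Pass to a subsequential limit and use the equation at $u$. This gives a number $\alpha$ and $\delta_1,\dots,\delta_q\in[-\beta,\beta]$ with

$$h(\delta_j)\equiv\alpha+\frac{2\pi j}q\pmod{2\pi},\qquad \frac1q\sum_j\sin\delta_j=b.\tag{8}$$

It remains to show that (8) is impossible for large $q$.

The function $h$ is odd and strictly increasing on $[-\beta,\beta]$. If $h(\beta)<\pi$, its range misses an arc of the circle, so (8) fails for large $q$.

Otherwise, choose $x\in[-\beta,\beta)$ with $h(x)=h(\beta)-2\pi$. Define a $2\pi$-periodic, piecewise continuous function $J$ by $J(h(\xi))=\sin\xi$ for $\xi\in(x,\beta]$.

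We claim that $\sin\delta\le J(h(\delta))$ for all $\delta\in[-\beta,\beta]$. Take $\xi\in(x,\beta]$ with $h(\xi)\equiv h(\delta)$. Either $\xi=\delta$, or $h(\xi)-h(\delta)\ge2\pi\ge\xi-\delta$. In both cases $\sin\xi\ge\sin\delta$, which proves the claim.

So (8) implies $b\le q^{-1}\sum_jJ(\alpha+2\pi j/q)$. As $q\to\infty$, this Riemann sum converges, uniformly in $\alpha$, to

$$\frac1{2\pi}\int_x^\beta\sin\xi\;h'(\xi)\,d\xi=\frac1{2\pi}\Big(\cos x-\cos\beta+\frac{\sin^2\beta-\sin^2x}{2\tau}\Big).$$

Put $t=2\pi+x-\beta$. The definition of $x$ says that $\sin\beta-\sin x=\tau t$. So the limit equals

$$\frac1{2\pi}\Big(t\sin\beta+\cos x-\cos\beta-\frac\tau2t^2\Big)\le c_\gamma(\tau)<b .$$

Thus (8) fails for large $q$. ∎

## 4. Proof of Theorem 3

### 4.1 Part (a)

Let $K>(n-1)\rho$. Let $Q$ be an even convex function with $Q'(z)=\sin z$ on $[0,\pi/2]$ and $Q'(z)=2z/\pi$ beyond. Then $Q'(z)\ge2z/\pi$ for all $z\ge0$. Let $\theta$ minimize $K\sum_e a_eQ((d\theta)_e)-\omega\cdot\theta$, which is coercive modulo constants.

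Sort the phases. Let $\Delta$ be a positive gap between consecutive values, and let $S$ be the set of nodes above it. Summing the stationarity equations over $S$ gives

$$\frac{2K\Delta}\pi\,a(\partial S)\le\omega(S)\le\rho\,a(\partial S).$$

There are at most $n-1$ gaps, so all phases lie in an interval of length less than $\pi/2$. Hence $\theta$ is a local minimum of $U$. ∎

### 4.2 Rings of length 14

For $\vartheta\in\mathbb T^{13}$ put $\vartheta_0=\vartheta_{14}=0$ and

$$\mathcal E(\vartheta)=\sum_{i=0}^{13}\big(1-\cos(\vartheta_{i+1}-\vartheta_i)\big).$$

For an integer $k$ with $|k|\le3$, the *$k$-twisted state* is $\vartheta_i=ik\pi/7$.

**Lemma 7.** The following hold for all sufficiently small $\mu>0$, with absolute implied constants.

(i) If $\|\nabla\mathcal E(\vartheta)\|_\infty\le\mu$ and $\nabla^2\mathcal E(\vartheta)\succeq-\mu I$, then $\vartheta$ is within $O(\mu)$ of a twisted state.

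(ii) For each twisted state and $\|\zeta\|_\infty\le\mu$, the equation $\nabla\mathcal E=\zeta$ has a solution within $O(\mu)$ of that state, depending continuously on $\zeta$.

*Proof.* At a critical point all 14 increments have the same sine, so their cosines have a common absolute value $r$. If $r=0$, the increments sum to $\pm7\pi$ modulo $2\pi$, which is impossible. If one cosine is $-r$, take the vector with increment $1$ there and $-1/13$ elsewhere. Its Hessian form is at most $-r+r/13<0$.

So the critical points with positive semidefinite Hessian are exactly the seven twisted states. They are nondegenerate, since their cosines are at least $\cos(3\pi/7)>1/5$. Both claims now follow from compactness and the inverse function theorem. ∎

### 4.3 The network

We reduce from 4-colorability, which is NP-complete. Let $H$ be a connected graph with at least one edge and a marked vertex $w_*$. Let $N$ exceed a sufficiently large absolute constant $N_0$. All implied constants below are absolute, and identities between phases hold modulo $2\pi$.

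**Backbone.** A *block* has a root $r$ and, for each vertex $w$ of $H$, a 14-cycle (a *ring*) $r,w^1,\dots,w^{13}$. These rings share only the root. The *exit* of the block is $w_*^7$.

Take $N$ blocks with roots $r_1,\dots,r_N$, and one more node $o$. *Link* 1 joins $o$ to $r_1$. For $j<N$, link $j+1$ joins the exit of block $j$ to $r_{j+1}$. The resulting graph is the *backbone*.

**Probes.** A *probe* on two backbone nodes $p,p'$ is a new node $z$ with $\omega_z=4$, joined to $p$ and $p'$ by unit edges. We place probes:

- on $\{o,r_j\}$, for every $j$;
- on $\{v^7,w^7\}$ and on $\{v^8,w^1\}$, in every block and for every edge $vw$ of $H$ (arbitrarily oriented).

**Weights and frequencies.** Let $D$ be the number of unit edges. Links have weight $M=N^3D$, and ring edges have weight $N^3M$. Set $\omega_{r_N}=M$. The other backbone nodes have frequency zero, except that $\omega_o$ makes the sum zero.

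The number of nodes is

$$n=1+N\big(2+13|V(H)|+2|E(H)|\big).$$

We have $\rho=2$. A single probe gives $\rho\ge2$. Conversely, let each probe send 2 along each of its edges, and route everything to $o$ along a spanning tree of the backbone. Each backbone edge then carries at most $M+2D\le2M$.

**Test vectors.** For each backbone node $p\ne o$, define a set $T_p$ of backbone nodes:

- if $p=r_j$, it consists of blocks $j,\dots,N$;
- if $p$ is an exit, it consists of $p$ and all later blocks;
- otherwise it is $\{p\}$.

The gradient of $\mathbf 1_{T_{r_j}}$ vanishes on every backbone edge except link $j$. For $x$ indexed by the non-root nodes of one ring, the gradient of $\sum_px_p\mathbf 1_{T_p}$ vanishes on all backbone edges outside that ring. On unit edges its absolute value is at most $\|x\|_\infty$.

Using these vectors in (3) gives $\tau_e\le N^{-3}$ for links and $\tau_e\le1/13+N^{-3}$ for ring edges. A probe edge has $\tau_e<1$, since the rest of the network is the other unit edge in series with a positive resistance. So all $\ell_e>1/2$.

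**Equilibrium equations.** Put $s=1/K$ and $\theta_o=0$. Let $\delta_j$ be $\theta_{r_j}$ minus the phase at the other end of link $j$. For a backbone node $p$, let $\eta_p=\sum_z\sin(\theta_z-\theta_p)$, summed over the adjacent probes. Then $\|\eta\|_1\le D$.

Summing the equilibrium equations over each $T_p$ gives

$$\sin\delta_j=s+\frac{\eta(T_{r_j})}M,\qquad \partial_p\mathcal E=N^{-3}\Big(s\,\mathbf 1[r_N\in T_p]+\frac{\eta(T_p)}M\Big).\tag{9}$$

In the second equation $p$ is a non-root ring node, and $\mathcal E$ is evaluated at the phases of its ring relative to the root. The indicators $\mathbf 1_{T_p}$ span all functions on the backbone nodes other than $o$. So (9) is equivalent to equilibrium at those nodes.

For a probe $z$ on $\{p,p'\}$, put $Z=e^{i\theta_p}+e^{i\theta_{p'}}$. Its equation is

$$4s=|Z|\sin(\theta_z-\arg Z).\tag{10}$$

In particular, every equilibrium satisfies

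$$4s\le|Z|\le\min\big\{2,\ \operatorname{dist}(\theta_p-\theta_{p'},\ \pi+2\pi\mathbb Z)\big\}.\tag{11}$$

Finally, if rings $v,w$ of one block are $k_v$-twisted and $k_w$-twisted, then

$$\theta_{v^7}-\theta_{w^7}=\pi(k_v-k_w),\qquad\theta_{v^8}-\theta_{w^1}=\pi k_v+\frac\pi7(k_v-k_w).\tag{12}$$

### 4.4 If $H$ is not 4-colorable, no stable state exists for $K\le N/4$

Suppose one exists. By (11), $4/N\le s\le1/2$.

Using the test vectors in (2) gives $\cos\delta_j\ge-N^{-3}$ on each link and $\nabla^2\mathcal E\succeq-N^{-3}I$ on each ring. By (9), it follows that $\delta_j=\arcsin s+O(N^{-3})$. By (9) and Lemma 7(i), every ring is within $O(N^{-3})$ of a twisted state.

Fix a block. Since $s\ge4/N$, (11) shows that for each edge $vw$ of $H$, neither right-hand side in (12) equals $\pi$ modulo $2\pi$. By the first of these conditions and the connectivity of $H$, all $k_w$ have the same parity. If they were odd, the second condition would make $w\mapsto k_w\in\{\pm1,\pm3\}$ a proper 4-coloring. So they are all even.

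Hence each exit has the phase of its root, up to $O(N^{-3})$. Therefore

$$\theta_{r_j}=j\arcsin s+O(N^{-2}).$$

Since $N\arcsin s\ge4>\pi$, some $j\in\{1,\dots,N\}$ satisfies $|j\arcsin s-\pi|\le\arcsin s\le2s$. For the probe on $\{o,r_j\}$, (11) gives $4s\le2s+O(N^{-2})$. This contradicts $s\ge4/N$.

### 4.5 If $H$ is 4-colorable, an exponentially stable state exists for every $K\ge10$

Fix a proper coloring $k_w\in\{\pm1,\pm3\}$. Call a block *on* if each ring $w$ is $k_w$-twisted, and *off* if all its rings are 0-twisted.

Build a reference configuration of the backbone with all $\delta_j=\arcsin s$. Then $\theta_{r_{j+1}}-\theta_{r_j}$ equals $\arcsin s$ if block $j$ is off, and $\pi+\arcsin s$ if it is on. Choose the states of the blocks in order so that $\cos\theta_{r_j}\ge0$ for all $j$, and leave the last block off. By this choice and (12), every probe has $|Z|\ge2\sin(\pi/7)>0.86$.

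**Existence.** Take any $\eta$ with $\|\eta\|_1\le D$. Solve (9) near the reference configuration, using the arcsine on links and Lemma 7(ii) on rings. The solution depends continuously on $\eta$. Each phase is within $O(N^{-2})$ of its reference value, so every probe has $|Z|\ge4/5$.

Since $4s\le2/5$, we can solve (10) by $\theta_z=\arg Z+\arcsin(4s/|Z|)$. These phases determine a new vector $\eta$ in the same ball, and it depends continuously on the old one. By Brouwer's theorem this map has a fixed point. The fixed point gives an equilibrium, because the equation at $o$ follows from all the others.

**Stability.** Let $x\in\mathbb R^V$ have $x_o=0$, and let $X$ be the maximum of $|x_p|$ over the backbone. Each backbone node is joined to $o$ by at most $8N$ backbone edges. Every backbone edge has $a_e\cos(d\theta)_e\ge M/5$. By Cauchy–Schwarz, the backbone contributes at least $MX^2/(40N)$ to the form in (2).

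The two cosines at a probe sum to $\sqrt{|Z|^2-16s^2}>1/2$. So the probe contributes at least

$$\tfrac12x_z^2-4|x_z|X-2X^2\ \ge\ \tfrac14x_z^2-18X^2 .$$

There are $D/2$ probes, so the form is at least

$$D\Big(\frac{N^2}{40}-9\Big)X^2+\frac14\sum_zx_z^2 .$$

This is positive for $x\ne0$, which proves exponential stability modulo rotation.

### 4.6 Parts (b) and (c)

For (b), let $H$ be the complete graph on five vertices. Then $n=87N+1$, and $K_-/\rho\ge N/8\ge n/700$.

For (c), let $m=|V(H)|+|E(H)|$, so that $n\le16mN$. Take $N=N_0+(641m)^{\lceil1/\varepsilon\rceil}$. The construction takes polynomial time, and $N/40>n^{1-\varepsilon}$. If $H$ is 4-colorable, then $K_-\le K_+\le10$. Otherwise $K_+\ge K_-\ge N/4$. So any estimate lying between $K_\pm$ and $n^{1-\varepsilon}K_\pm$ decides whether $H$ is 4-colorable. ∎

## 5. Proof of Theorem 4

**(a)** An edge of the infinite honeycomb lattice has effective resistance $2/3$. By Rayleigh monotonicity, $\tau_e\le1/2$ in every finite subgraph. Take $\tau=1/2$ in (4). The choice $y=2\pi/3$, $t=3.3$ gives $2\pi c(1/2)>1.265$, so $c(1/2)>1/5$. The choice $y=\pi/2$, $t=3.7$ gives $2\pi c_{\pi/2}(1/2)>0.807$, so $c_{\pi/2}(1/2)>1/8$. Now apply Theorem 1.

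**(b)** Suppose the ends of $e=uv$ have at most one common neighbor. Define $\phi(u)=1/2$ and $\phi(v)=-1/2$. Among the remaining nodes, give the value $1/8$ to those adjacent to $u$ but not $v$. Give $-1/8$ to those adjacent to $v$ but not $u$, and $0$ to the rest.

If there is no common neighbor, at most four nodes have value $\pm1/8$, and each has at most two further edges. Using $(\phi_p-\phi_q)^2\le2\phi_p^2+2\phi_q^2$ on those edges gives

$$\tau_e\le4\cdot\tfrac9{64}+\tfrac{16}{64}<\tfrac78 .$$

If there is one common neighbor, at most two nodes have value $\pm1/8$, and at most one edge joins them. So

$$\tau_e\le2\cdot\tfrac14+2\cdot\tfrac9{64}+\tfrac6{64}=\tfrac78 .$$

Taking $y=\arccos(-7/8)$ and $t=3/2$ in (4) gives $2\pi c(7/8)>0.0719$. Hence $c(\tau_e)>1/88$ in both cases.

Call $uv$ a *chord* if $u$ and $v$ have two common neighbors $p,q$. If $p$ and $q$ are adjacent, then $G$ is the complete graph on four nodes and Theorem 3(a) applies. Otherwise each of the four *sides* $up,pv,uq,qv$ lies in exactly one triangle. So it is not a chord, and it is a side of no other chord.

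A cut containing a chord also contains two of its sides. Hence at least two thirds of the edges of every cut are not chords. Theorem 1 therefore applies when $K>\frac32\cdot88\rho=132\rho$.

**(c)** Let $K>2000\rho$. By the max-flow min-cut theorem, there is $f$ satisfying (5) with $\|f\|_\infty<1/2000$. Make every edge active with cutoff $y=\pi-1/4$, and minimize $F$. By Lemma 6(i) and symmetry, it suffices to exclude $\delta_e\ge y$.

Suppose $\delta_e\ge y$ for $e=(u,v)$. Take $x=-y$, so that $t=1/2$ and $\Psi(y)=\frac12\sin\frac14>0.1237$.

Let $R$ be the effective resistance in $\mathbb Z^2$. It equals $1/2$ for adjacent points and $2/\pi$ for diagonally adjacent points [17, §15]. The potential with unit drop across $e$ is $\phi(z)=R(z,v)-R(z,u)$, and its energy is $1/R(u,v)=2$. Thus $\psi=d\phi$ satisfies $\psi_e=1$ and $\sum_{g\ne e}\psi_g^2=1$, summed over the edges of $\mathbb Z^2$.

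On the six other edges of the two unit squares containing $e$, the value $|\psi_g|$ is $1-2/\pi$ or $4/\pi-1$. Both lie in $[0.27,0.37]$. We apply (6) with the restriction of $\phi$ to $G$.

*Case 1: $\delta_e\ge\pi$.* By the first expression in (7), $\Psi'\ge1/4$ on $(y,\pi)$. So $\Psi(\delta_e)\ge\Psi(y)+1/16$. With all $\kappa_g=1$, (6) gives

$$2\pi f_e>0.1237+\tfrac1{16}-\tfrac18>0.06 .$$

*Case 2: $y\le\delta_e<\pi$.* Consider either of the two squares. If one of its edges is missing from $G$, that term is absent from the sum in (6).

Otherwise, the signed sum of $\delta$ around the square lies in $2\pi\mathbb Z$. So some edge $g\ne e$ of the square has $|\delta_g|\ge y/3$. Every point between $\delta_g$ and $\delta_g+t\psi_g$ then has absolute value at least $y/3-0.185>0.77$. Since $\cos0.77<0.72$, we may take $\kappa_g=0.72$.

Thus each square lowers the sum by at least $0.28\cdot0.27^2$. Taking $\kappa_g=1$ on all other edges gives $\sum_{g\ne e}\kappa_g\psi_g^2<0.96$. By (6),

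$$2\pi f_e>0.1237-\tfrac{0.96}8=0.0037 .$$

In both cases $f_e>1/2000$, a contradiction. ∎

## 6. Proof of Corollary 5

By Theorem 4(c), it suffices to show that $\rho=\Theta((\log N)^{3/4})$ with probability tending to one. Write $\omega=\nu-\bar\nu$, where the $\nu_i$ are independent standard Gaussians with empirical mean $\bar\nu$. Let $\partial^*S$ be the edge boundary of $S$ in all of $\mathbb Z^2$, and put

$$Y=\max_{\emptyset\ne S\subseteq V}\frac{|\nu(S)|}{|\partial^*S|},\qquad Y'=\max_{\emptyset\ne S\subseteq V}\frac{|\omega(S)|}{|\partial^*S|}.$$

The maximum defining $Y$ is attained on a connected set. Ding and Wirth [5, Theorem 1.6 and Section 2.4], who credit earlier work of Leighton, Shor and Talagrand, show that the maximum over connected sets satisfies

$$\mathbb E\,Y=\Theta\big((\log N)^{3/4}\big).$$

Since $|\partial^*S|\ge4\sqrt{|S|}$, each variable $\nu(S)/|\partial^*S|$ has variance at most $1/16$. By Gaussian concentration, $Y-\mathbb EY$ is bounded in probability. The same isoperimetric inequality gives $|Y-Y'|\le|\bar\nu|\sqrt{|V|}/4$, which is also bounded in probability.

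It remains to show that $Y'\le\rho\le5Y'$. The first inequality holds because $|\partial S|\le|\partial^*S|$. For the second, complementation lets us assume $|S|\le|V|/2$.

Call a row or column *full* if it lies in $S$, and *mixed* if it meets both $S$ and $V\setminus S$. There are at most $|\partial S|$ mixed rows and columns in total. At most half of the rows are full, and at most half of the columns are full. If some row is full, then every column that is not full is mixed. So there are at most as many full rows as mixed columns, and likewise with rows and columns exchanged.

Hence $S$ meets at most $2|\partial S|$ rows and columns. Each contributes at most two edges leaving the box, so $|\partial^*S|\le5|\partial S|$. ∎

## References

1. P.-A. Absil, K. Kurdyka, On the stable equilibrium points of gradient systems, *Systems Control Lett.* 55 (2006).
2. N. Ainsworth, S. Grijalva, A structure-preserving model and sufficient condition for frequency synchronization of lossless droop inverter-based AC networks, *IEEE Trans. Power Syst.* 28 (2013).
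3. I. Bačić, C. Hartmann, P. C. Böttcher, D. Gross, A. Benigni, D. Witthaut, Linear approximations provide rigorous conditions for phase locking in oscillator networks and power grids, arXiv:2610.24595.
4. D. Bienstock, A. Verma, Strong NP-hardness of AC power flows feasibility, arXiv:1512.07315.
5. J. Ding, M. Wirth, Correlation length of the two-dimensional random field Ising model via greedy lattice animal, arXiv:2011.08768.
6. F. Dörfler, M. Chertkov, F. Bullo, Synchronization in complex oscillator networks and smart grids, *PNAS* 110 (2013).
7. K. Dvijotham, S. Low, M. Chertkov, Convexity of energy-like functions: theoretical results and applications to power system operations, preprint (2015).
8. C. Hartmann et al., Synchronized states of power grids and oscillator networks by convex optimization, arXiv:2403.09185.
9. S. Jafarpour, F. Bullo, Synchronization of Kuramoto oscillators via cutset projections, arXiv:1711.03711.
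10. S. Jafarpour, E. Y. Huang, K. D. Smith, F. Bullo, Flow and elastic networks on the $n$-torus: geometry, analysis, and computation, arXiv:1901.11189.
11. T. E. Lee, H. Tam, G. Refael, J. L. Rogers, M. C. Cross, Vortices and the entrainment transition in the 2D Kuramoto model, arXiv:1006.3600.
12. D. Manik, M. Timme, D. Witthaut, Cycle flows and multistability in oscillatory networks, *Chaos* 27 (2017).
13. P. Neupane, B. Cui, A cycle-based solvability condition for real power flow equations, arXiv:2603.17376.
14. L. Prandtl, Ein Gedankenmodell zur kinetischen Theorie der festen Körper, *Z. Angew. Math. Mech.* 8 (1928).
15. S. H. Strogatz, R. E. Mirollo, Phase-locking and critical phenomena in lattices of coupled nonlinear oscillators with random intrinsic frequencies, *Physica D* 31 (1988).
16. R. Taylor, Finding non-zero stable fixed points of the weighted Kuramoto model is NP-hard, arXiv:1502.06688.
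17. F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.
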